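\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\UW}{UW}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Macroscopic Scalar Curvature and Uniform Width Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isley bounded the $1$-width of an $n$-manifold linearly in its first Betti number $b$, assuming that balls have small volume and that cycles of degrees $1,\dots,n-2$ can be filled locally. For orientable manifolds of dimension $n\ge4$, we show that these hypotheses bound the $2$-width independently of the topology. We also show that filling in degrees $1,\dots,k$ gives a uniform bound on the $(n-2)$-width if and only if $k\ge(n-1)/2$. Finally, we find the optimal order of the bound on the $1$-width: it is $b^{1/3}$ in the orientable case and $b^{1/2}$ in the nonorientable case.
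\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The \emph{Urysohn $q$-width} $\UW_q(X)$ of a metric space is the infimum of the numbers $w$ such that some continuous map from $X$ to a $q$-dimensional simplicial complex has all fibers of diameter at most $w$. The least $q$ with $\UW_q(X)<\infty$ is the \emph{macroscopic dimension} of $X$. Gromov \cite{Gro} conjectured that complete $n$-manifolds with scalar curvature at least $1$ have uniformly bounded $(n-2)$-width. A proof for $n\ge4$ was recently announced in \cite{OAI}.

Scalar curvature measures the volumes of infinitesimal balls. A bound on the volumes of balls of one fixed radius controls the width in codimension one. Guth proved this for closed manifolds, and it was extended to proper metric spaces in \cite{LLNR}. We use the form given in \cite[Theorem 3.1]{Pap}.

\begin{thm}[\cite{Guth,LLNR,Pap}]\label{guth-thm}
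There is $\epsilon_n>0$ with the following property. If all balls of radius $R$ in a complete $n$-manifold $M$ have volume at most $\epsilon_nR^n$, then $M$ maps to a locally finite complex of dimension at most $n-1$ so that the preimage of each simplex has diameter at most $R$.
\end{thm}

To gain further dimensions one must restrict the topology of balls. In this paper manifolds are connected and balls are open. Homology has coefficients $G=\Z$ if $M$ is orientable and $G=\Z_2$ otherwise, and $b$ is the rank of $H_1(M;G)$. For $1\le k\le n-2$, consider the following conditions.
\begin{itemize}
\item[(VC)] Every ball of radius $r_0$ has volume less than $v_0$.
\item[(FC$_k$)] For $1\le j\le k$ and $x\in M$, every $j$-cycle in $B(x,r_j)$ bounds in $B(x,t_j)$.
\end{itemize}

\begin{conj}[Alpert--Balitskiy--Guth 2024, \cite{ABG}]\label{ABG-conj}
For suitable $r_0,v_0$, the closed $n$-manifolds satisfying (VC), and (FC$_1$) over $\Z$ with $(r_1,t_1)=(1,2)$, have uniformly bounded $(n-2)$-width.
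\end{conj}

In dimension $3$ they proved a bound which grows linearly with $b$. Isley extended it to all dimensions by asking for fillings in every degree up to $n-2$.

\begin{thm}[Isley 2026, \cite{Isley}]\label{isley-thm}
Given radii $0<r_j<t_j$ with $r_j>2t_{j-1}$, there are $r_0,v_0$ such that every complete $n$-manifold satisfying (VC) and (FC$_{n-2}$) has
$$\UW_1(M)\le24(b+1)t_{n-2}.$$
\end{thm}

This gives no uniform bound, and it says nothing when $b$ is infinite. In the negative direction, Kumar and Sen \cite{KS} disproved for $n\ge4$ a companion of Conjecture \ref{ABG-conj} in which volumes are measured in universal covers of balls.

\subsection{Main Results}
Call the radii \emph{admissible} if $0=t_0<r_1<t_1<r_2<\dots<r_k<t_k$. This is weaker than the requirement $r_j>2t_{j-1}$. We write $t=t_k$ and call $\kappa=\min_j(r_j-t_{j-1})$ the \emph{gap}. We allow any $r_0>0$, and require
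\begin{equation}\label{small}
v_0\le\epsilon_n\min(r_0,\kappa/100)^n .
\end{equation}

\begin{thm}[Main Theorem]\label{main-thm}
Let $M$ be a complete manifold of dimension $n\ge4$. Suppose it satisfies (FC$_k$) with admissible radii, and (VC) with parameters as in (\ref{small}).
\begin{enumerate}[label=(\alph*)]
\item If $M$ is orientable and $k\ge(n-1)/2$, then $\UW_{n-2}(M)\le9t$.
\item If $M$ is orientable and $k=n-2$, then $\UW_2(M)\le2^{n+3}t$. In particular $M$ has macroscopic dimension at most $2$, even if $b=\infty$.
\item If $k=n-2$, then
$$\UW_1(M)\le\begin{cases}3000\,(b^{1/3}+1)\,t&\text{if $M$ is orientable,}\\ 3000\,(b^{1/2}+1)\,t&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{thm}

Thus about half of Isley's filling conditions already give the conclusion of Conjecture \ref{ABG-conj} for orientable manifolds. The next theorem shows that the range of $k$ in (a), the dimension $2$ in (b), and both exponents in (c) are optimal. Its case $k=1$ disproves Conjecture \ref{ABG-conj} for all $n\ge4$.

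\begin{thm}\label{sharp-thm}
Let $n\ge4$, and let $r_0,v_0>0$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item Let $1\le k<(n-1)/2$ and $\varepsilon,T>0$. There are closed orientable $n$-manifolds of arbitrarily large $(n-2)$-width which satisfy (VC), and in which every $j$-cycle in $B(x,r)$ bounds in $B(x,r+\varepsilon)$, for all $x$, all $1\le j\le k$ and all $r\le T$.
\item There are constants $c_n,C_n>0$ such that, for any admissible radii with $t_j\ge r_j+C_nr_1$ for all $j$, there are closed orientable $n$-manifolds satisfying (VC) and (FC$_{n-2}$) with $b$ arbitrarily large and $\UW_1\ge c_nr_1b^{1/3}$. There are also nonorientable ones with $\UW_1\ge c_nr_1b^{1/2}$.
\end{enumerate}
\end{thm}

For intermediate $k$ we obtain the optimal dimension when fillings exist at several scales.

\begin{thm}\label{scales-thm}
Let $(n-1)/2\le k\le n-3$. Take $k$ systems of admissible radii, the gap of each being at least $90$ times the largest radius of the previous one. Suppose a complete orientable $n$-manifold $M$ satisfies (FC$_k$) for every system, and (VC) with (\ref{small}) for the first. Then $\UW_{n-k-1}(M)\le9t$, where $t$ is the largest radius of the last system.
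\end{thm}

The product of a tiny $S^{k+1}$ and a huge $S^{n-k-1}$ shows that the index $n-k-1$ cannot be lowered. For $k<(n-1)/2$, Theorem \ref{sharp-thm}(a) shows that no finite number of scales improves the index $n-1$ of Theorem \ref{guth-thm}.

\begin{rem}
We do not determine the optimal dimension for intermediate $k$ at a single scale, and our uniform bounds are proved only for orientable manifolds. The constants are not optimized. In particular, (c) improves on Theorem \ref{isley-thm} numerically only for large $b$, and (\ref{small}) may demand a smaller $v_0$ than the explicit choice in \cite{Isley}.
\end{rem}

In Section \ref{vanish-sec} we combine the filling conditions with Poincar\'e duality to show that certain cocycles are coboundaries, with control on supports. Sections \ref{codim-sec}, \ref{two-sec} and \ref{one-sec} apply this to three obstruction problems, which give the three parts of Theorem \ref{main-thm}. Theorem \ref{scales-thm} is proved in Section \ref{codim-sec}, and Theorem \ref{sharp-thm} in Section \ref{ex-sec}.

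\section{Filling Cycles and Killing Cocycles}\label{vanish-sec}

In Sections \ref{vanish-sec}--\ref{one-sec}, $M$ is as in Theorem \ref{main-thm} and $w=\kappa/10$. Note that $w\le t/10$.

\subsection{Rips Complexes}
Apply Theorem \ref{guth-thm} with $R=\min(r_0,\kappa/100)$. The resulting map is proper. Pulling back the open stars of a fine subdivision of its target, we get a locally finite open cover of $M$ of multiplicity at most $n$, by sets of diameter less than $w/2$. Triangulate $M$ so that every closed vertex star lies in a member of the cover, and so that the mesh is sufficiently small in terms of $w$ and $n$.

Let $V$ be the vertex set, with a total order. For $S\subset V$, let $\Delta(S)$ be the complex whose simplices are all the finite subsets of $S$, and put $\Delta=\Delta(V)$. If $S\neq\emptyset$, then each skeleton $\Delta(S)^{(m)}$ is a retract of $\Delta^{(m)}$. Let $P_s\subset\Delta$ consist of the simplices of diameter less than $s$, and put $P=P_w$. This complex is locally finite and contains $M$.

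\begin{lem}\label{rips-lem}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is a simplicial map $f:M\to P^{(n-1)}$ moving each vertex by less than $w/2$.
\item The fundamental cycle $[M]$ bounds a locally finite chain $Z$ in $P$.
\item There is a chain map $\Phi:C_j(P)\to C_j(M)$, defined for $j\le k+1$, which is the identity on $C_j(M)$, such that $\Phi(\sigma)$ lies in $B(v,t+3w)$ for every vertex $v$ of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For each vertex $v$ choose a member $U(v)$ of the cover containing its closed star. Mark one vertex in each chosen member, and let $f(v)$ be the marked vertex of $U(v)$. For a simplex $\sigma$ of $M$, all the sets $U(v)$ with $v\in\sigma$ contain $\sigma$. Hence $f(\sigma)$ has at most $n$ vertices, and $\sigma\cup f(\sigma)$ spans a simplex of $P$. This proves (i). It also shows that $f$ is contiguous to the inclusion and that $f_\#[M]=0$, so the prism operator gives (ii).

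For (iii) we fill one skeleton at a time, as in \cite{Isley}. We arrange that, for a $j$-simplex $\sigma$ with $j\ge1$, the chain $\Phi(\sigma)$ lies in $B(v,t_{j-1}+2w)$ for some vertex $v$ of $\sigma$. Simplices of $M$ are sent to themselves. Any other edge is sent to an edge path approximating a minimizing geodesic. If $\sigma$ is any other $(j+1)$-simplex, with $1\le j\le k$ and $v\in\sigma$, then the cycle $\Phi(\partial\sigma)$ lies in $B(v,t_{j-1}+3w)\subset B(v,r_j)$. By (FC$_k$) it bounds a simplicial chain in $B(v,t_j+2w)$, which we take as $\Phi(\sigma)$.
\end{proof}

\subsection{Controlled Cochains}
For a simplex $\sigma$ of $\Delta$, let $\sigma^\rho$ be the finite set of vertices at distance at most $\rho$ from some vertex of $\sigma$. If $\tau$ is a face of $\sigma$, then $\tau^\rho\subset\sigma^\rho$.

\begin{definition}
A \emph{coefficient system} is a $G$-module $A$ with submodules $A(S)$, indexed by the nonempty finite sets $S\subset V$ and increasing with $S$. An $A$-valued cochain, or locally finite chain, has \emph{control} $\rho$ if its value on each simplex $\sigma$ lies in $A(\sigma^\rho)$.
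\end{definition}

\begin{prop}\label{vanish-prop}
Let $A$ be a coefficient system and let $j\ge n-k$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha$ is a $j$-cocycle on $P$ with control $\rho$, then $\alpha|_M=\delta c$ for a cochain $c$ with control $\rho+2t$.
\item If also $j\le k$, then every $j$-cocycle on $M$ with control $\rho$ is the coboundary of a cochain with control $\rho+4t$.
\end{enumerate}
\end{prop}

\begin{proof}
We first recall that Poincar\'e duality is local. Identify cochains on $M$ with locally finite chains of the dual cell structure. Up to signs, $D=[M]\cap\,\cdot$ is then an augmentation-preserving chain map which carries the dual cell of $\sigma$ into the closed star of $\sigma$. So it is a chain approximation to the identity of $M$. By acyclic carriers, there are a chain map $D'$ in the other direction and a homotopy $E$ with $1-D'D=\delta E+E\delta$, both moving supports across a bounded number of simplices. As the mesh is small, they move supports by at most $w$.

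(i) The chain $Z\cap\alpha$ has degree $n+1-j\le k+1$ and control $\rho+w$. Its boundary is $\pm D(\alpha|_M)$, which is a chain in $M$ and hence is fixed by $\Phi$. So $D(\alpha|_M)=\partial y$, where $y=\pm\Phi(Z\cap\alpha)$ has control $\rho+t+4w$. Then $\alpha|_M=\delta(\pm D'y+E\alpha|_M)$, and this primitive has control $\rho+t+5w$.

(ii) If $a$ is the given cocycle, then $a\circ\Phi$ is a cocycle on $P$, because $j+1\le k+1$. It has control $\rho+2t$ and restricts to $a$. Now apply (i).
\end{proof}

\section{Bounding the Width in Codimension Two}\label{codim-sec}

In this section $M$ is orientable and $n-k\le k+1$. We apply Proposition \ref{vanish-prop} to the tautological cocycle $\sigma\mapsto\partial\sigma$, a metric analogue of the Berstein class (see \cite{DR}). The argument is modeled on Alexandrov's comparison of cohomological and covering dimension.

\begin{lem}\label{contract-lem}
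There are homomorphisms $H:C_i(P)\to C_{i+1}(P_{9t})$, with $H\sigma$ supported in $\Delta(\sigma^{4t})$, such that $\sigma=\partial H\sigma+H\partial\sigma$ whenever $\dim\sigma\ge n-k$.
\end{lem}

\begin{proof}
Put $j=n-k\ge2$. Let $A(S)$ be the group of $(j-1)$-cycles of $\Delta(S)$, and let $A$ be that of $\Delta$. Then $\sigma\mapsto\partial\sigma$ is an $A$-valued $j$-cocycle with control $0$. By Proposition \ref{vanish-prop}(i), there is an $A$-valued cochain $c$ with control $2t$ such that $c(\partial\sigma)=\partial\sigma$ for all $j$-simplices $\sigma$ of $M$.

Define $\theta:C_*(M)\to C_*(\Delta)$ to be the inclusion in degrees below $j-1$, the inclusion minus $c$ in degree $j-1$, and zero in higher degrees. This is a chain map. Since $\Phi$ is defined through degree $j$, the composite $\theta\Phi$ extends by zero to a chain map $C_*(P)\to C_*(\Delta)$ which vanishes in degrees $\ge j$. It is the identity on vertices, and it carries $\sigma$ into $\Delta(\sigma^{4t})$. These carriers are acyclic and lie in $P_{9t}$. Let $H$ be a homotopy within them between the inclusion and $\theta\Phi$.
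\end{proof}

A continuous map from a subcomplex of $\Delta$ to $\Delta^{(m)}$ is said to have \emph{control} $\rho$ if it sends each simplex $\sigma$ into $\Delta(\sigma^\rho)^{(m)}$.

\begin{lem}\label{compress-lem}
Let $m\ge2$ and $i\ge\max(m+1,n-k)$. If there is a map $F:P_{9t}^{(i-1)}\to\Delta^{(m)}$ with control $\rho$, then there is a map $P^{(i)}\to\Delta^{(m)}$ with control $\rho+4t$.
\end{lem}

\begin{proof}
The complexes $\Delta(S)^{(m)}$ are simply connected retracts of $\Delta^{(m)}$. So the groups $A(S)=\pi_{i-1}(\Delta(S)^{(m)})$ form a coefficient system in $\pi_{i-1}(\Delta^{(m)})$. The obstruction $o(\sigma)=[F|_{\partial\sigma}]$ is an $i$-cocycle on $P_{9t}$ with control $\rho$. By Lemma \ref{contract-lem}, $o|_P=\delta(o\circ H)$, and $o\circ H$ has control $\rho+4t$. On each $(i-1)$-simplex $\tau$ of $P$, change $F$ relative to $\partial\tau$ by a sphere in $\Delta(\tau^{\rho+4t})^{(m)}$ representing $-o(H\tau)$. The obstruction on each $i$-simplex $\sigma$ of $P$ is now zero in $A(\sigma^{\rho+4t})$, so the map extends as required.
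\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(a)]
Apply Lemma \ref{compress-lem} with $m=n-2$, $i=n-1$ and $F$ the inclusion. We get a map $P^{(n-1)}\to\Delta^{(n-2)}$ with control $4t$, which we compose with $f$. If $x\in M$ is sent to the interior of a simplex with a vertex $v$, then $d(x,v)\le4t+w$. Hence the fibers have diameter at most $8t+2w\le9t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scales-thm}]
The triangulation, the map $f$ and the chain $Z$ of the first system serve for all the systems. The complex $P$ of each system contains the complex $P_{9t}$ of the previous one. Put $m=n-k-1\ge2$ and start from the inclusion of the $m$-skeleton. Apply Lemma \ref{compress-lem} for $i=n-k,\dots,n-1$, using the systems in decreasing order. For the first system we obtain a map $P^{(n-1)}\to\Delta^{(m)}$ with control $4t(1+90^{-1}+90^{-2}+\cdots)<4.1t$. We compose it with $f$ as before.
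\end{proof}

\section{Bounding the $2$-Width}\label{two-sec}

Now let $M$ be orientable and $k=n-2$. Only one scale is available, so Lemma \ref{compress-lem} cannot be iterated. However, Proposition \ref{vanish-prop}(ii) applies with $j=2$, and it can be used any number of times. We use it to map $M$ to a nilpotent approximation of the complete graph $\Gamma=\Delta^{(1)}$, and then pass from that approximation to $\Delta^{(2)}$.

Write $\Gamma(S)=\Delta(S)^{(1)}$, and let $\gamma_c$ denote the terms of the lower central series, with $\gamma_1$ the whole group. Since $\Gamma(S)$ is a retract of $\Gamma$,
\begin{equation}\label{retract}
\gamma_c\pi_1\Gamma\cap\pi_1\Gamma(S)=\gamma_c\pi_1\Gamma(S).
\end{equation}
The next lemma is a controlled form of Stallings' induction \cite{Sta}.

\begin{lem}\label{nil-lem}
Let $c\ge1$ and $\rho=4t(c-1)$. There is a map $h:M^{(1)}\to\Gamma$ which fixes the vertices, has control $\rho$, and sends the boundary of every triangle of $M$ into $\gamma_c\pi_1\Gamma$.
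\end{lem}

\begin{proof}
For $c=1$ take the inclusion. Suppose $h$ is given for $c$. Let $A=\gamma_c\pi_1\Gamma/\gamma_{c+1}\pi_1\Gamma$. Conjugation acts trivially on this abelian group, so it does not depend on a base point. Let $A(S)$ be the image of $\gamma_c\pi_1\Gamma(S)$.

By (\ref{retract}), the cochain $o(\sigma)=[h(\partial\sigma)]$ has control $\rho$. It is a cocycle, because suitable conjugates of the four face loops of a tetrahedron have trivial product. By Proposition \ref{vanish-prop}(ii), $o=\delta a$ where $a$ has control $\rho+4t$. For each edge $e$, precede the path $h(e)$ by a loop in $\gamma_c\pi_1\Gamma(e^{\rho+4t})$ representing $-a(e)$. The class of each triangle becomes $o-\delta a=0$, which proves the statement for $c+1$.
\end{proof}

We regard subcomplexes of $\Delta$ as simplicial sets, using the order on $V$.

\begin{lem}\label{curtis-lem}
Let $c=2^n$. There is a functor $\mathcal N$ from connected simplicial sets to connected CW complexes, preserving inclusions, with a natural map $X\to\mathcal NX$ such that:
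\begin{enumerate}[label=(\roman*)]
\item if $X$ is a graph, then $\mathcal NX$ is aspherical and the map induces the quotient $\pi_1X\to\pi_1X/\gamma_c\pi_1X$;
\item if $X$ is simply connected, then the map is $n$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal GX$ be the loop groupoid of Dwyer and Kan \cite{DK}, \cite[V.7]{GJ}. It is a simplicial groupoid whose objects are the vertices of $X$. In degree $i$ it is free on the $(i+1)$-simplices outside the image of $s_0$. Its vertex groups are free simplicial groups, and there is a natural weak equivalence $X\to\overline W\mathcal GX$ to its classifying space. Divide every vertex group, in every degree, by its subgroup $\gamma_c$, and let $\mathcal NX$ be the classifying space of the quotient.

The vertex groups of a connected subcomplex are free factors in each degree, so $\mathcal N$ preserves inclusions. For a graph, $\mathcal GX$ is the fundamental groupoid in every degree, which gives (i). If $X$ is simply connected, the vertex groups are connected. Curtis' theorem \cite{Cur} states that a connected free simplicial group $\mathcal F$ has $\pi_i(\gamma_c\mathcal F)=0$ for $i<\log_2c$. Hence $\mathcal F\to\mathcal F/\gamma_c\mathcal F$ is an isomorphism on $\pi_i$ for $i\le n-1$, which gives (ii).
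\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(b)]
Take $h$ and $\rho$ from Lemma \ref{nil-lem} with $c=2^n$. By (\ref{retract}) and Lemma \ref{curtis-lem}(i), $h$ extends, one skeleton at a time, to a map $M\to\mathcal N\Gamma$ which sends each simplex $\sigma$ into
$$\mathcal N\Gamma(\sigma^\rho)\subset\mathcal N\big(\Delta(\sigma^\rho)^{(2)}\big).$$
Let $E(S)$ be the mapping cylinder of $\Delta(S)^{(2)}\to\mathcal N(\Delta(S)^{(2)})$. These spaces increase with $S$, and the pairs $(E(S),\Delta(S)^{(2)})$ are $n$-connected. By induction on skeleta we can therefore deform our map into $\Delta^{(2)}$, keeping each $\sigma$ inside $E(\sigma^\rho)$. The result has control $\rho$, so its fibers have diameter at most $2\rho+2w\le2^{n+3}t$.
\end{proof}

\section{Bounding the $1$-Width}\label{one-sec}

Let $k=n-2$, assume $b<\infty$, and put $\lambda=3t$. We will color $M$ with $q$ colors so that the monochromatic pieces have diameter of order $b^{1/q}t$. Two colors give a map to a graph. Over $\Z$ we can afford a third color, because the following lemma removes the triple overlaps.

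\begin{lem}\label{extend-lem}
Let $g$ be a $1$-Lipschitz map from $M$ to a normed plane, and let $X=\{|g|\ge\lambda\}$. The winding class of $g$ in $H^1(X;G)$ extends to $M$. If $G=\Z$, then $g/|g|$ extends from $X$ to a continuous map from $M$ to the unit circle.
\end{lem}

\begin{proof}
Extend $g|_V$ affinely over the simplices of $P$, and choose a generic ray starting at a generic point of norm less than $w$. Let $\omega(e)\in G$ be the intersection number of this ray with the image of the edge $e$. The cocycle $\delta\omega$ vanishes on a triangle unless its vertices satisfy $|g|<2w$. Put $A(S)=G$ if $S$ contains such a vertex, and $A(S)=0$ otherwise. By Proposition \ref{vanish-prop}(i), $\delta\omega|_M=\delta c$, where $c$ vanishes on every edge having no vertex in $\{|g|<2t+2w\}$.

Let $X'$ be the union of the closed simplices of $M$ which meet $X$. The cocycle $\omega-c$ equals $\omega$ on $X'$, where it represents the winding class. The last claim follows from the homotopy extension property of $(M,X')$, since the circle is a $K(\Z,1)$.
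\end{proof}

Fix $p\in M$ and write $\ell=d(p,\cdot)$. Call $x$ \emph{wide} if some path, along which $|\ell-\ell(x)|\le6\lambda$, joins $x$ to a point $x'$ with $d(x,x')=24\lambda$. The next lemma applies the argument of \cite{BB,ABG,Isley} to all the distance spheres at once.

\begin{lem}\label{wide-lem}
A set of wide points with mutual distances at least $48\lambda$ has at most $b$ elements.
\end{lem}

\begin{proof}
For each point $x$ of the set choose such a path, stopped when it first reaches distance $24\lambda$ from $x$. Close it up to a loop $z_x$ by minimizing geodesics from $p$ to $x$ and from $x'$ to $p$. Suppose that a nontrivial combination of these loops is null-homologous. Among the points with nonzero coefficient, let $x$ maximize $\ell$. Using the maximum norm on $\R^2$, put
$$g=(g_1,g_2)=\big(\ell-\ell(x)+7\lambda,\ d(x,\cdot)-9\lambda\big).$$

On the path from $x$ to $x'$ we have $g_1\ge\lambda$. Also $g_1(p)<-\lambda$, because $24\lambda\le2\ell(x)+6\lambda$. A point with $|g_1|\le\lambda$ on the geodesic to $x$ is within $8\lambda$ of $x$, so it has $g_2\le-\lambda$. Such a point on the other geodesic is within $14\lambda$ of $x'$, so it has $g_2\ge\lambda$. Thus $z_x$ lies in $\{|g|\ge\lambda\}$ and has winding number $\pm1$.

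Let $y\ne x$ occur in the combination. A point of $z_y$ with $g_1\ge-\lambda$ has $\ell\ge\ell(y)-8\lambda$. It is therefore within $38\lambda$ of $y$, and so has $g_2\ge\lambda$. Hence $g(z_y)\subset\{g_1\le-\lambda\}\cup\{g_2\ge\lambda\}$, and its winding number is zero. The class given by Lemma \ref{extend-lem} is then nonzero on our combination, a contradiction. So the classes $[z_x]$ are independent.
\end{proof}

The following is a discrete version of Papasoglu's minimal separator argument \cite{Pap}; compare \cite{LS}.

\begin{lem}\label{color-lem}
Let $m,q$ be positive integers. A graph with at most $m^q$ vertices has a vertex coloring with $q$ colors in which each monochromatic component lies in a closed ball of radius $qm$.
\end{lem}

\begin{proof}
Let $Q_0$ be the vertex set. We construct $Q_0\supset\dots\supset Q_{q-1}$ so that every closed ball of radius $(q-i)m$ contains at most $m^{q-i}$ points of $Q_i$. Given $Q_i$, let $Q_{i+1}$ be a smallest subset such that each component of $Q_i\setminus Q_{i+1}$ lies in a closed ball of radius $qm$.

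For any vertex $x$, some sphere about $x$ of integer radius $s$, with $(q-i-1)m<s\le(q-i)m$, contains at most $m^{q-i-1}$ points of $Q_i$. Add these points to $Q_{i+1}$, and delete its points at distance less than $s$ from $x$. The new set still has the defining property. By minimality at most $m^{q-i-1}$ points were deleted, which is the required bound.

Finally, a component of $Q_{q-1}$ lies within distance $m$ of any of its points, since otherwise that ball would contain $m+1$ points of $Q_{q-1}$. Use $Q_{q-1}$ and the sets $Q_i\setminus Q_{i+1}$ as the color classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(c)]
Let $q=3$ if $M$ is orientable and $q=2$ otherwise, and put $m=\lfloor b^{1/q}\rfloor+1$. Let $Q$ be a maximal set as in Lemma \ref{wide-lem}. Join two of its points when their distance is less than $128\lambda$, and color this graph by Lemma \ref{color-lem}. Assign to each wide point a \emph{center} in $Q$ at distance less than $48\lambda$, and give it the color of its center. Give every other point color $1$ or $2$, according to the parity of $\lfloor\ell/4\lambda\rfloor$.

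By a \emph{string} we mean a finite sequence of points of one color with steps shorter than $4\lambda$. Along a string without wide points, $\lfloor\ell/4\lambda\rfloor$ is constant. Joining its points by geodesics gives a path on which $\ell$ stays within $6\lambda$ of its initial value, so the string stays within $24\lambda$ of its first point. In any string, then, consecutive wide points are less than $32\lambda$ apart, and their centers are equal or adjacent. It follows that the ends of any string are at most $(256qm+152)\lambda$ apart.

Call two points equivalent if a string joins them. The open $2\lambda$-neighborhoods of the equivalence classes form a locally finite cover $\mathcal U$ in which sets of the same color are disjoint. Their diameters are at most $(256qm+156)\lambda\le3000\,mt$. If $q=2$, the map to the nerve of $\mathcal U$ finishes the proof.

If $q=3$, let $M_i$ be the set of points of color $i$, and put $u_i=\max(0,2\lambda-d(\cdot,M_i))$. Then $\max_iu_i=2\lambda$ everywhere. Let $g$ be the image of $u=(u_1,u_2,u_3)$ in the plane $\R^3/\R(1,1,1)$, with the norm $(\max-\min)/2$. The map $g$ is $1$-Lipschitz, and $\{|g|\ge\lambda\}=\{\min_iu_i=0\}$. The circle of radius $\lambda$ is identified with the hexagon of vectors having minimum $0$ and maximum $2\lambda$. By Lemma \ref{extend-lem}, there is a continuous map $u'$ from $M$ to this hexagon which equals $u$ wherever $\min_iu_i=0$. In particular $\{u_i'>0\}\subset\{u_i>0\}$. Intersect each member of $\mathcal U$ of color $i$ with $\{u_i'>0\}$. This gives an open cover of multiplicity at most $2$, and we map to its nerve.
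\end{proof}

\section{Constructing Manifolds of Large Width}\label{ex-sec}

All our examples are finite covers of a collapsed manifold. Let $N$ be a closed $n$-manifold with a smooth map $p:N\to T^m=\R^m/\Z^m$ which is surjective on $\pi_1$. Let $\widetilde N$ be the induced $\Z^m$-cover and put $N_R=\widetilde N/R\Z^m$. We also write $p$ for the lifted maps to $\R^m$ and to $T_R=\R^m/R\Z^m$.

Let $h$ be a smooth positive semidefinite form on $N$, of rank less than $n$ everywhere, with $h\ge\eta^2|dp|^2$ for some $\eta>0$. Fix a Riemannian metric $\bar g$, and put $g_\tau=h+\tau^2\bar g$ for $0<\tau\le1$.

\begin{lem}\label{periodic-lem}
If $\tau$ is small enough, then every $(N_R,g_\tau)$ satisfies (VC). Filling conditions with bounded radii pass from $\widetilde N$ to $N_R$ for large $R$. If $\UW_q(N_R)<\eta R/4$, then $p:N_R\to T_R$ factors up to homotopy through a $q$-dimensional complex.
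\end{lem}

\begin{proof}
The map $\eta p$ is $1$-Lipschitz. So a ball of radius $r_0$ in $\widetilde N$ meets each orbit at most $(2r_0/\eta+1)^m$ times, while $\Vol(N,g_\tau)\to0$ as $\tau\to0$. Also, balls of radius less than $\eta R/2$ in $N_R$ lift to $\widetilde N$. The last claim is Gromov's fiber contraction lemma \cite[Lemma 5.2]{Guth05}: a $1$-Lipschitz map to a manifold of convexity radius $s$ factors up to homotopy through any map to a complex with fibers of diameter less than $s$.
\end{proof}

\subsection{Too Few Filling Conditions}
The obstruction here is the spin bordism class of a one-dimensional fiber. It is a form of the mod $2$ Hopf invariant which Kumar and Sen \cite{KS} used for circle bundles.

\begin{proof}[Proof of Theorem \ref{sharp-thm}(a)]
Let $m=n-1$, and give $T^m\times S^1$ its invariant framing. The fiber of the projection to $T^m$ represents the nonzero element of $\Omega_1^{\mathrm{Spin}}=\Z_2$. By surgery below the middle dimension \cite[Theorem 1.2]{Wall}, this projection is framed bordant to an $\lfloor n/2\rfloor$-connected map $p:N\to T^m$. Since $k+1\le\lfloor n/2\rfloor$, the cover $\widetilde N$ is $k$-connected.

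The spin bordism class of a regular fiber is a bordism invariant of the map, and passing to $N_R\to T_R$ does not change the fibers. So $N_R\to T_R$ is not homotopic to a map missing a point. In particular it does not factor through an $(n-2)$-complex, and Lemma \ref{periodic-lem} will give $\UW_{n-2}(N_R)\ge\eta R/4$.

It remains to choose the metric. Let $\varepsilon'=\varepsilon/4T$. Choose finitely many nonzero $v_i\in\Z^m$ such that every $v\in\R^m$ can be written as $\sum a_iv_i$ with $a_i\ge0$ and $\sum a_i|v_i|\le(1+\varepsilon')|v|$. Represent them by disjoint embedded loops in $N$, and homotope $p$ so that it maps each loop affinely to a closed geodesic. Put $g_\tau=\eta^2(|dp|^2+\tau^2g')$, where $g'$ is a fixed metric. Following lifts of these loops one after another shows that, for small $\tau$ and all $x,y\in\widetilde N$,
\begin{equation}\label{distance}
\eta|p(x)-p(y)|\le d(x,y)\le(1+2\varepsilon')\eta|p(x)-p(y)|+C\eta .
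\end{equation}
Here $C$ is independent of $\eta$ and $\tau$.

Through degree $k+1$, the cellular chains of $\widetilde N$ and of $\R^m$ are both the beginning of a finitely generated free resolution of $\Z$ over $\Z[\Z^m]$. So in these degrees there are equivariant chain maps $\phi:C_*(\widetilde N)\to C_*(\R^m)$ and $\psi:C_*(\R^m)\to C_*(\widetilde N)$, with $\psi\phi$ equivariantly homotopic to the identity through degree $k$. By equivariance, these maps and the homotopy move supports a bounded distance, measured in $\R^m$.

Let $z$ be a $j$-cycle lying over a Euclidean ball of radius $s$, where $1\le j\le k$. After cellular approximation, fill $\phi z$ in a slightly larger ball, apply $\psi$, and add the homotopy. This fills $z$ over the concentric ball of radius $s+C'$, with $C'$ independent of $z$ and $s$. By (\ref{distance}), a $j$-cycle in $B(x,r)$ therefore bounds within distance $(1+2\varepsilon')(r+C'\eta)+C\eta$ of $x$. For small $\eta$ this is less than $r+\varepsilon$ whenever $r\le T$. Fix such an $\eta$, and then take $\tau$ small and $R$ large.
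\end{proof}

\subsection{Thickening Presentations}
Let $Y$ be the complex of a presentation with generators $x_1,\dots,x_m$, $z_1,\dots,z_l$ and $l$ relators. We assume that $x_i\mapsto e_i$, $z_i\mapsto0$ defines a homomorphism to $\Z^m$, and that the matrix of Fox derivatives of the relators with respect to the $z_i$ is the identity over $G[\Z^m]$. Let $\widetilde Y$ and $Y_R$ be the corresponding covers. The $2$-cells cancel the edges $z_i$ algebraically, so $C_*(\widetilde Y;G)$ is equivariantly homotopy equivalent to the chain complex of the grid graph of $\Z^m$.

Thicken the cells of $Y$ to the handles of an $(n+1)$-manifold $W$, orientable if $G=\Z$, and let $N=\partial W$. The dual handles have index at least $n-1\ge3$, so $\pi_1N=\pi_1Y$. In particular $H_1(N_R;G)$ has rank $(m-1)R^m+1$.

\begin{prop}\label{thick-prop}
There are $p,h,\eta$ as above and a constant $C$ such that, for every $\tau$, the cover $(\widetilde N,g_\tau)$ satisfies (FC$_{n-2}$) with coefficients $G$ whenever $r_1=1$ and $t_j\ge r_j+C$ for all $j$.
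\end{prop}

\begin{proof}
Triangulate $Y$ as a subcomplex of a Euclidean simplex. Using a smooth partition of unity, homotope the natural map $N\to Y$ to a smooth map $u$. Let $p$ be the composite of $u$ with a map $Y\to T^m$ which is affine on simplices and induces the given homomorphism. Let $h$ be a multiple of $|du|^2$, so large that loops of $h$-length less than $3$ are null-homotopic in $Y$, and hence in $N$. The form $h$ has rank at most $2$ and dominates a multiple of $|dp|^2$. The first homology of a unit ball is generated by loops of length less than $3$. So $1$-cycles in unit balls are null-homologous in $\widetilde N$.

Triangulate $W$. The complex $C_*(\widetilde W;G)$ is equivariantly homotopy equivalent to a finitely generated free complex in degrees $0,1$. By Poincar\'e--Lefschetz duality over the group ring \cite[Theorem 2.1]{Wall}, $C_*(\widetilde W,\widetilde N;G)$ is equivalent to one in degrees $n,n+1$. Let $s$ and $s'$ be equivariant homotopies between the identity and the composites through these two small complexes.

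Let $z$ be a simplicial $j$-cycle of $\widetilde N$, where $1\le j\le n-2$, which is null-homologous if $j=1$. Its image in the first small complex is zero, so $z=\partial sz$. Now $sz$ is a relative cycle of degree $j+1<n$, so $sz=\partial s'sz+y$ with $y$ a chain in $\widetilde N$. Then $\partial y=z$. By equivariance, $y$ lies within a bounded $g_1$-distance of $z$, and $g_\tau\le g_1$. Simplicial approximation of a singular cycle adds only a bounded amount.
\end{proof}

\subsection{Obstructing Maps to Graphs}
We now choose $Y$ so that $\pi_1Y_R\to\pi_1T_R$ does not factor through a free group. The first lemma lets us force two elements to commute in every free quotient, without creating homology. This use of Alexander modules is classical; see \cite{Suz}.

\begin{lem}\label{commute-lem}
If elements of a free group satisfy $z^2xz^{-1}x^{-1}=[x,y]^3$, then $x$ and $y$ commute.
\end{lem}

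\begin{proof}
Let $\Pi$ be the group with generators $x,y,z$ and this relation. Its abelianization is $\Z^2$, with basis $x,y$. Over $\Lambda=\Z[x^{\pm1},y^{\pm1}]$, its Alexander module is $\Lambda^3/\Lambda v$, where
$$v=\big(3(y-1),\,3(1-x),\,2-x\big)$$
is the vector of Fox derivatives. The entries of $v$ have no common factor, so this module is torsion-free of rank $2$.

If $x$ and $y$ did not commute, then $\Pi$ would surject onto a free group of rank $2$, inducing an isomorphism on abelianizations. Its Alexander module would surject onto $\Lambda^2$, and so be isomorphic to $\Lambda^2$. But $v$ vanishes under the ring homomorphism $\Lambda\to\Z_3$ with $x\mapsto-1$ and $y\mapsto1$. So the module needs three generators, a contradiction.
\end{proof}

\begin{lem}\label{torus-lem}
Let $L$ be the $1$-skeleton of the unit cubical structure on the $3$-torus $T_R$, with $R\ge2$. The map $\pi_1L\to\pi_1T_R$ cannot factor through a free group $F$ in such a way that the fundamental group of the $1$-skeleton of each cube has cyclic image in $F$.
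\end{lem}

\begin{proof}
Suppose that it does, and realize the factorization by maps $L\to\Omega\to T_R$, where $\Omega$ is a graph with $\pi_1\Omega=F$. Choose one subgroup $C_\alpha$ from each conjugacy class of maximal cyclic subgroups of $F$ which die in $\pi_1T_R$. Let $\Omega_\alpha\to\Omega$ be the corresponding covering. Form a $2$-complex $K$ by attaching the cone on each $\Omega_\alpha$ to $\Omega$. Then $\Omega\to T_R$ extends over $K$.

A nontrivial element of $F$ lies in a unique maximal cyclic subgroup, and that subgroup is its own normalizer. Also $\pi_1T_R$ is torsion-free. Hence an essential loop in $\Omega$ which dies in $T_R$ has exactly one closed lift to $\bigsqcup_\alpha\Omega_\alpha$.

Extend $L\to\Omega$ over each square as follows. If its boundary is null-homotopic in $\Omega$, fill it in $\Omega$. Otherwise use the cone on the unique closed lift.

Now consider a cube. If its $1$-skeleton has trivial image in $F$, then its boundary maps into the aspherical space $\Omega$. Otherwise its $1$-skeleton lifts to some $\Omega_\alpha$. On essential faces this lift is the one used above, and on the other faces the fillings lift to $\Omega_\alpha$. So the map on the boundary of the cube factors through the cone on $\Omega_\alpha$. In both cases it extends over the cube. We obtain maps $T_R\to K\to T_R$ whose composite is the identity on $\pi_1$, hence homotopic to the identity. This is impossible, since $H_3(K)=0$.
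\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp-thm}(b)]
By scaling, assume $r_1=1$.

For the orientable case take $m=3$ and $G=\Z$. Let $y_1,\dots,y_5$ be words in $x_1,x_2,x_3$ which form a basis for the fundamental group of the $1$-skeleton of the cube $[0,1]^3$. For each pair $i<j$, add a generator $z_{ij}$ and the relator
$$z_{ij}^2\,y_i\,z_{ij}^{-1}\,y_i^{-1}\,[y_i,y_j]^{-3}.$$
Since $y_i$ is trivial in $\Z^3$, the Fox derivative with respect to $z_{ij}$ is $1$, as required. The conjugates of $y_i,y_j,z_{ij}$ by any word in $x_1,x_2,x_3$ lie in $\pi_1Y_R$ and satisfy the same relation. By Lemma \ref{commute-lem}, every homomorphism from $\pi_1Y_R$ to a free group has abelian, hence cyclic, image on the $1$-skeleton of each cube of the grid $L\subset Y_R$. By Lemma \ref{torus-lem}, $\pi_1Y_R\to\pi_1T_R$ does not factor through a free group.

For the nonorientable case take $m=2$, $G=\Z_2$, and the single relator $[x_1,x_2]z^{-3}$. This is a finite stage of a Pontryagin surface; compare the last example in \cite{ABG}. Choose $W$ so that $x_1$ reverses orientation, and take $R$ odd, so that $N_R$ is nonorientable. The sum of the $2$-cells of $Y_R$ is a cycle modulo $3$ which maps to the fundamental class of $T_R$. So again there is no factorization through a free group.

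In both cases $\pi_1N_R=\pi_1Y_R$, so $N_R\to T_R$ does not factor up to homotopy through a graph. By Proposition \ref{thick-prop} and Lemma \ref{periodic-lem}, for small $\tau$ and large $R$ the manifold $N_R$ satisfies (VC) and (FC$_{n-2}$), and $\UW_1(N_R)\ge\eta R/4$. Since $b=(m-1)R^m+1$, and $\eta$ and $C$ depend only on $n$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} H. Alpert, A. Balitskiy and L. Guth, \emph{Macroscopic scalar curvature and codimension $2$ width}, J. Topol. Anal. 16 (2024); arXiv:2112.04594.

\bibitem{BB} A. Balitskiy and A. Berdnikov, \emph{Local-to-global Urysohn width estimates}, J. Reine Angew. Math. 780 (2021), 265--274.

\bibitem{Cur} E. B. Curtis, \emph{Some relations between homotopy and homology}, Ann. of Math. 82 (1965), 386--413.

\bibitem{DR} A. Dranishnikov and Yu. Rudyak, \emph{On the Berstein--\v Svarc theorem in dimension $2$}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 407--413.

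\bibitem{DK} W. G. Dwyer and D. M. Kan, \emph{Homotopy theory and simplicial groupoids}, Indag. Math. 46 (1984), 379--385.

\bibitem{GJ} P. Goerss and J. F. Jardine, \emph{Simplicial Homotopy Theory}, Birkh\"auser, 1999.

\bibitem{Gro} M. Gromov, \emph{Width and related invariants of Riemannian manifolds}, Ast\'erisque 163--164 (1988), 93--109.

\bibitem{Guth05} L. Guth, \emph{Lipshitz maps from surfaces}, Geom. Funct. Anal. 15 (2005), 1052--1099.

\bibitem{Guth} L. Guth, \emph{Volumes of balls in Riemannian manifolds and Uryson width}, J. Topol. Anal. 9 (2017), 195--219.

\bibitem{Isley} B. Isley, \emph{Macroscopic scalar curvature in high dimensions}, arXiv:2608.20522.

\bibitem{KS} A. Kumar and B. Sen, \emph{Urysohn width and macroscopic scalar curvature}, arXiv:2601.14669.

\bibitem{LS} N. Linial and M. Saks, \emph{Low diameter graph decompositions}, Combinatorica 13 (1993), 441--454.

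\bibitem{LLNR} Y. Liokumovich, B. Lishak, A. Nabutovsky and R. Rotman, \emph{Filling metric spaces}, Duke Math. J. 171 (2022), 595--632.

\bibitem{OAI} OpenAI, \emph{Positive scalar curvature and uniform codimension-two width}, preprint, 2026, github.com/openai/math.

\bibitem{Pap} P. Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. 30 (2020), 574--587.

\bibitem{Sta} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\bibitem{Suz} S. Suzuki, \emph{Alexander ideals of graphs in the $3$-sphere}, Tokyo J. Math. 7 (1984).

\bibitem{Wall} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
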